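\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ztop}{Z_{\mathrm{top}}}
\newcommand{\head}[1]{\par\vspace{0.4cm}\noindent\textbf{#1.} }

\begin{document}
\title{\textbf{On the divisibility of jet spaces and the smallest poles of zeta functions of ideals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a closed subscheme of a nonsingular complex variety of dimension $\delta$, and let $d$ be the smallest dimension of its irreducible and embedded components. We look for the largest $\lambda$ such that the class of the space of $n$-jets of $X$ is always divisible by $\LL^{\lceil\lambda n\rceil}$. Such a divisibility excludes poles smaller than $-\delta+\lambda$ from the zeta functions of $X$. Cobo and Segers stated the value $(d+1)/2$ for reduced $X$ of pure dimension. We prove it without reducedness or purity for $1\le d\le4$, and we disprove it for every $d\ge6$. For schemes of depth at least two, the optimal value is $\min\{(d+1)/2,3\}$. Without the depth condition, we determine the optimal value for $d\ge5$ to within $1/(d-2)$.
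\end{abstract}

\section{Introduction}

Let $X$ be a separated scheme of finite type over $\C$. An $n$-jet on $X$ is a morphism $\operatorname{Spec}\C[t]/(t^{n+1})\to X$, and an arc is a morphism $\operatorname{Spec}\C[[t]]\to X$. The $n$-jets are the closed points of a scheme $\cL_n(X)$, and reduction modulo $t^{l+1}$ gives truncation morphisms $\pi^n_l:\cL_n(X)\to\cL_l(X)$. We write $[V]$ for the class of a constructible set in the Grothendieck ring $K_0(\mathrm{Var}_\C)$, and $\LL=[\A^1]$. Affine spaces in the fibres of the truncation morphisms make $[\cL_n(X)]$ divisible by powers of $\LL$. We call $\lambda$ an \emph{exponent} of $X$ if $[\cL_n(X)]$ is a multiple of $\LL^{\lceil\lambda n\rceil}$ for every $n\ge0$. When $X$ is closed in a nonsingular variety of dimension $\delta$, an exponent $\lambda$ gives the lower bound $-\delta+\lambda$ for the poles of its motivic and topological zeta functions.

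We first recall the earlier results. Segers \cite{Se} obtained the bound $-\delta/2$ for hypersurfaces in the $p$-adic and topological settings. Segers, Van Proeyen and Veys \cite{SVV} then showed that $\delta/2$ is an exponent of every hypersurface if $\delta\ge2$. Cobo and Segers \cite{CS}, refining the study of truncation morphisms in \cite{DL2} and \cite{EM}, gave two extensions to ideals. The first gives the exponent $(\delta-m+1)/2$ for an ideal with $m<\delta$ generators. The second \cite[Theorems 8, 9(b), 10(b)]{CS} asserts that $(d+1)/2$ is an exponent of every reduced scheme of pure dimension $d\ge1$, with the corresponding bound on the poles.

Our subject is the second statement. In low dimension it holds for many more schemes. In high dimension it is false, and we replace it. Denote by $d(X)$ the smallest dimension of an irreducible or embedded component of $X$, and put $d=d(X)$. Theorem 5 provides the following exponents, and Theorem 6 gives the bounds on the poles. None of them requires $X$ to be reduced or of pure dimension.
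\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cll}
 & hypothesis & exponent\\ \hline
(a) & no isolated points & $1$\\
(b) & $1\le d\le4$ & $\frac{d+1}2$\\
(c) & $d\ge5$ & $3-\frac1{d-2}$\\
(d) & $d\ge5$, depth $\ge2$ at all closed points & $3$\\
(e) & $d\ge5$, Cohen--Macaulay & $\min\{\frac{d+1}2,\ 3+\frac{2(d-3)}{\delta-d+1}\}$
\end{tabular}
\end{center}
Case (d) includes all normal varieties of dimension at least five. By (b) and (e), the value $(d+1)/2$ remains valid for Cohen--Macaulay schemes of codimension at most three.

We show in Theorem 9 that (a), (b) and (d) are optimal in every dimension to which they apply. More precisely, fix $d\ge6$ and let $s_0$ run through the poles of the topological zeta functions of reduced Cohen--Macaulay schemes of pure dimension $d$. The values $\delta+s_0$ below $d-1$ are then exactly the rational numbers in the open interval $(3,d-1)$. So the bound of \cite{CS} fails for every $d\ge6$, and the correct exponent stays bounded as $d$ grows. The error lies in \cite[Proposition 6(a)]{CS} and is explained after Proposition 7. It does not affect the bound in terms of the number of equations.

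One question is left open: we do not know whether the depth condition in (d) is needed. For arbitrary reduced schemes of pure dimension $d\ge5$, our results place the optimal exponent between $3-1/(d-2)$ and $3$. In particular, the statement of \cite{CS} remains undecided in exactly one dimension, $d=5$, and there only for schemes with a closed point of depth one.

The main tool is Proposition 1. Suppose that some equations of $X$ also cut out a generically nonsingular component of the expected dimension, smaller than $d$. Under a depth condition, their Jacobian minors vanish along arcs on this component at least \emph{twice} as much as the ideal of $X$ does. This accounts for $2$ in the exponent $3$. The remaining $1$ comes from reparametrizing jets. The proof uses the Bezoutian and its classical relation with the trace \cite{SS}. Components residual to $X$ are also used in \cite{EM}, and a related global problem is treated with multiplier ideals in \cite{EL}. The partition of jet spaces by the invariant factors of the Jacobian matrix is taken from \cite{CS}.

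\section{Results involving the Jacobian matrix}

Let $X\subset\A^N$ be the closed subscheme defined by an ideal $I$ of $P=\C[x_1,\ldots,x_N]$. Fix an integer $d\le d(X)$ and put $r=N-d$. Write $\cO=\C[[t]]$. We view arcs on $\A^N$ as elements of $\cO^N$, and we represent an $n$-jet by polynomials of degree at most $n$.

\head{Proposition 1} Let $f_1,\ldots,f_c\in I$, with $r<c\le N$. Let $\gamma\in\cO^N$ satisfy $\gamma(0)\in X$ and $f_1(\gamma)=\cdots=f_c(\gamma)=0$. Suppose that the smallest order $e$ along $\gamma$ of a $c\times c$ minor of $(\partial f_i/\partial x_j)$ is finite. Put $p=\ord_\gamma I$.

(a) We have $e\ge p$.

(b) If $\cO_{X,\gamma(0)}$ has depth at least $N-c$, then $e\ge2p$. This always applies when $c=N-1$.

\head{Proof} Put $\sigma=N-c$, so that $\sigma<d$. The scheme $V(f_1,\ldots,f_c)$ is nonsingular of dimension $\sigma$ at the generic point of $\gamma$. Let $\mathfrak p$ be the prime ideal of its component through this point.

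Choose general affine coordinates $x_1,\ldots,x_\sigma,y_1,\ldots,y_c$ with origin $\gamma(0)$, and put $S=\C[x_1,\ldots,x_\sigma]$. Then $\Delta=\det(\partial f_i/\partial y_j)$ has order $e$ along $\gamma$, and $P/\mathfrak p$ is a finite extension of $S$. In case (b), $x_1,\ldots,x_\sigma$ is moreover a regular sequence on $\cO_{X,0}$. In $P\otimes_SP=S[y,y']$ we write
\[
f_i(y)-f_i(y')=\sum_j b_{ij}(y,y')(y_j-y_j'),\qquad B=\det(b_{ij}).
\]
Then $B(y,y)=\Delta$, and Cramer's rule gives
\begin{equation}\label{bez}
(\varphi(y)-\varphi(y'))B\in\big(f_i(y)-f_i(y'):1\le i\le c\big)\quad\text{for all }\varphi\in P.
\end{equation}

(a) Map $B$ to $P\otimes_SP/\mathfrak p$ and apply the trace $P/\mathfrak p\to S$ to the second factor. This gives a polynomial $F\in P$, and $\mathfrak pF\subset(f_1,\ldots,f_c)\subset I$ by (\ref{bez}). As $\sigma<d$, no associated prime of $I$ contains $\mathfrak p$. Hence $F\in I$.

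Modulo $\mathfrak p$ we have $F=\sum_\tau B(y,\tau y)$, where $\tau$ runs through the $S$-embeddings of $P/\mathfrak p$ in an algebraic closure of its fraction field. By (\ref{bez}), all terms with $\tau\ne\mathrm{id}$ vanish. So $F\equiv\Delta\bmod\mathfrak p$, and $e=\ord F(\gamma)\ge p$.

(b) The ring $E=\cO_{X,0}$ is flat over $S$. We claim that $B=0$ in $E\otimes_SE$. Let $K$ be the fraction field of $S$ and put $D=(P/I)\otimes_SK$. By (\ref{bez}), the elements $y_j-y_j'$ annihilate $B$ in $D\otimes_KD$. Therefore the finite-dimensional vector space
\[
\{(1\otimes\psi)(B)\mid\psi\in\operatorname{Hom}_K(D,K)\}
\]
is an ideal of $D$. It is zero, because all associated primes of $D$ have dimension at least $d-\sigma>0$. Thus $B=0$ in $D\otimes_KD$. The claim follows, since the flat $S$-module $E\otimes_SE$ has no torsion.

We now change the base along the map $S\to\cO$ defined by $\gamma$. Put $A=\cO_{\A^N,0}\otimes_S\cO$ and $\bar A=A/IA$. Then $\bar A=E\otimes_S\cO$ is flat over $\cO$. From here on, tensor products are over $\cO$. The claim gives $B=0$ in $\bar A\otimes\bar A$. By (a), there is a $\varphi\in I$ with $\varphi(\gamma)\ne0$. According to (\ref{bez}), the element $\varphi(\gamma)\in\cO$ annihilates $B(y,\gamma)$ and $B(\gamma,y)$ in $\bar A$. By flatness, these two elements of $\bar A$ are zero as well.

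Let $A'$ be the image of $A$ in $\bar A\oplus\cO$, the second component being evaluation at $\gamma$. We have an exact sequence of flat $\cO$-modules
\[
0\to Q\to A'\to\bar A\to0,\qquad Q=0\oplus t^p\cO.
\]
The module $A'\otimes\bar A$ embeds in $(\bar A\otimes\bar A)\oplus\bar A$, so the image of $B$ in it is zero. The same holds for $\bar A\otimes A'$. Hence the image of $B$ in $A'\otimes A'$ lies in
\[
(A'\otimes Q)\cap(Q\otimes A')=Q\otimes Q.
\]
Evaluating both factors at $\gamma$ gives $\Delta(\gamma)\in t^{2p}\cO$.

Finally, if $c=N-1$ then $d\ge2$. No closed point of $X$ is then an associated point, so the depth is at least one. $\quad\Box$

\vspace{0.4cm}

To pass from arcs to jets, we need a standard form of Hensel's lemma; compare \cite[Proposition 1]{CS}. Fix generators $f_1,\ldots,f_m$ of $I$, and denote their Jacobian matrix by $J$.

\head{Lemma A} Let $\alpha\in\cO^N$. Suppose that $J(\alpha)$ has rank at least $c$, with first invariant factors $t^{e_1},\ldots,t^{e_c}$. Put $h=e_c$ and $e=e_1+\cdots+e_c$. Number the generators and variables so that
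\[
J(\alpha)=\begin{pmatrix}G&G_1\\G_2&G_3\end{pmatrix},
\]
where $G$ is a $c\times c$ matrix with $\ord\det G=e$.

(a) The matrices $t^hG^{-1}$, $G^{-1}G_1$, $G_2G^{-1}$ and $t^{-h}(G_3-G_2G^{-1}G_1)$ have entries in $\cO$.

(b) Changing $\alpha$ by a multiple of $t^{h+1}$ preserves $e_1,\ldots,e_c$, and it preserves the $c\times c$ minors modulo $t^{e+1}$.

(c) Suppose that $2h<n$ and that $t^{n+1}$ divides $f_1(\alpha),\ldots,f_c(\alpha)$. By adding multiples of $t^{n+1-h}$ to the first $c$ coordinates of $\alpha$, we can obtain an arc $\gamma$ with $f_1(\gamma)=\cdots=f_c(\gamma)=0$ and $f_i(\gamma)\equiv f_i(\alpha)\bmod t^{n+1}$ for all $i$.

\head{Proof} Minors of size $c-j$ have order at least $e-jh$, and minors of size $c+1$ have order at least $e+h$. Up to sign, the entries of $G^{-1}$, $G^{-1}G_1$, $G_2G^{-1}$ and $G_3-G_2G^{-1}G_1$ are quotients by $\det G$ of minors of size $c-1$, $c$, $c$ and $c+1$. This proves (a). The first assertion of (b) follows from the Smith normal form modulo $t^{h+1}$. The second follows by expanding the minors and using the same estimates.

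For (c), put $\gamma=\alpha+(t^{n+1}G^{-1}\xi,0)$ with $\xi\in\cO^c$. In the Taylor expansion of $f_i(\gamma)$, the terms of degree at least two in $\xi$ are divisible by $t^{n+2}$. After division by $t^{n+1}$, the first $c$ equations read $t^{-n-1}f_i(\alpha)+\xi_i+t(\cdots)=0$, and Hensel's lemma solves them. The other $f_i$ change by multiples of $t^{n+1}$, because $G_2G^{-1}$ has entries in $\cO$. $\quad\Box$

\vspace{0.4cm}

Let $n\ge1$, $g=\lceil n/2\rceil$ and $\theta\in\cL_n(X)$. Following \cite{CS}, we write the quotient of $(\cO/t^{n+1})^N$ by the rows of $J(\theta)$ as $\bigoplus_{i=1}^N\cO/t^{e_i}$, with $e_1\le\cdots\le e_N$. Let $b=b(\theta)$ be the number of indices with $e_i<g$, or equivalently $2e_i<n$.

\head{Proposition 2} Suppose that $r<c\le b(\theta)$.

(a) We have $e_1+\cdots+e_c\ge n+1$.

(b) If $\cO_{X,\theta(0)}$ has depth at least $N-c$, then $e_1+\cdots+e_c\ge2n+2$.

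\head{Proof} Lemma A gives an arc $\gamma$ on $V(f_1,\ldots,f_c)$ with $\gamma(0)=\theta(0)$ and $\ord_\gamma I\ge n+1$, along which $\det G$ has order $e_1+\cdots+e_c$. Apply Proposition 1. $\quad\Box$

\section{Results involving the dimension and the depth}

We keep the notation of Section 2. In characteristic zero, a bijection with constructible graph preserves classes in $K_0(\mathrm{Var}_\C)$. We use this as follows.

\head{Lemma B} Let $V\subset T\times\A^k$ be constructible. If all nonempty fibres of $V\to T$ over closed points are affine linear subspaces of dimension $j$, then $\LL^j$ divides $[V]$.

\head{Proof} Partition the image of $V$ according to the first set of $j$ coordinates that maps the fibre bijectively onto $\A^j$. Above each part $T'$, we obtain a constructible bijection with $T'\times\A^j$. $\quad\Box$

\vspace{0.4cm}

For $\theta\in\cL_n(X)$, put
\[
\bar e_i=\min\{e_i,g\},\qquad\kappa=\min\{\ord(\theta-\theta(0)),g\}.
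\]
Let $\epsilon$ be the dimension of the Zariski tangent space of $X$ at $\theta(0)$. Modulo $t^\kappa$, the matrix $J(\theta)$ is constant of rank $N-\epsilon$. Therefore
\begin{equation}\label{emb}
\bar e_i=0\ \text{ for }i\le N-\epsilon,\qquad\bar e_i\ge\kappa\ \text{ for }i>N-\epsilon.
\end{equation}
In the next two propositions we fix a locally closed subset $W$ of $X$, and we consider only jets with $\theta(0)\in W$.

\head{Proposition 3} Let $\cS$ be the set of $n$-jets with given values of $\kappa,\bar e_1,\ldots,\bar e_N$, and suppose that it is nonempty.

(a) If $\kappa=g$, then $\LL^{\epsilon g}$ divides $[\cS]$.

(b) If $\kappa<g$, then $b\le N-1$ and $\LL^\mu$ divides $[\cS]$, where
\[
\mu=n-\kappa+\bar e_1+\cdots+\bar e_{N-1}.
\]

\head{Proof} We start with the linearization used in \cite{SVV} and \cite{CS}. Let $\theta\in\cS$ and $\xi\in(\cO/t^g)^N$. Since $2g\le n+1$, the jet $\theta+t^{n+1-g}\xi$ lies on $X$ exactly when
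\begin{equation}\label{lin}
J(\theta)\xi\equiv0\bmod t^g,
\end{equation}
and it then lies in $\cS$. The solutions form a vector space of dimension $\sum_i\bar e_i$. Part (a) follows from (\ref{emb}) and Lemma B, applied to $\pi^n_{n-g}$.

For (b), subdivide $\cS$ according to the first index $j$ for which $\theta_j-\theta_j(0)$ has order $\kappa$. Consider one part $\cS'$, and rename the variables so that this coordinate is the last one. Call $\theta\in\cS'$ \emph{normalized} if $\theta_N=\theta_N(0)+at^\kappa$ for some $a\in\C^*$. Let $\cS^0$ be the set of normalized jets.

For any $\theta\in\cS'$, extracting a $\kappa$-th root gives a unique $a$ and a unique polynomial $\varphi=t+c_2t^2+\cdots+c_{n-\kappa+1}t^{n-\kappa+1}$ with $\theta_N\equiv\theta_N(0)+a\varphi^\kappa\bmod t^{n+1}$. Substitution of $\varphi$ is an automorphism of $\cO/t^{n+1}$ and preserves $\cS'$. So $(\theta,\varphi)\mapsto\theta\circ\varphi$ is a bijection $\cS^0\times\A^{n-\kappa}\to\cS'$, and
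\begin{equation}\label{rep}
[\cS']=\LL^{n-\kappa}[\cS^0].
\end{equation}

Differentiating $f_i(\theta)\equiv0\bmod t^{n+1}$ gives $J(\theta)\,d\theta/dt\equiv0\bmod t^n$. The last entry of $d\theta/dt$ has the minimal order $\kappa-1$. Hence the last column of $J(\theta)$ is an $\cO$-linear combination of the other columns modulo $t^{n+1-\kappa}$, and in particular modulo $t^g$. It follows that $\bar e_N=g$, and that the solutions of (\ref{lin}) with $\xi_N=0$ form a space of dimension $\bar e_1+\cdots+\bar e_{N-1}$. These solutions give the fibres of $\pi^n_{n-g}$ on $\cS^0$. We conclude by Lemma B and (\ref{rep}). $\quad\Box$

\vspace{0.4cm}

At points of depth one, we will also truncate at a level that depends on the jet.

\head{Proposition 4} Suppose that $d\ge4$. Let $\cS$ be the set of $n$-jets with given values of $\kappa,e_1,\ldots,e_{N-2}$, where $\kappa\le e_{N-2}<g$. Then $\LL^{3n+1-\kappa}$ divides $[\cS]$.

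\head{Proof} Put $c=N-2$, $h=e_c$ and $e=e_1+\cdots+e_c$. We normalize the jets as in the previous proof. By (\ref{rep}), it suffices to show that $\LL^{2n+1}$ divides $[\cS^0]$.

The last column of $J(\theta)$ is a combination of the others modulo $t^{h+1}$. So the first $N-1$ columns contain a $c\times c$ minor of order $e$. We subdivide $\cS^0$ according to the first such minor and work on one part. We may suppose that the minor is $\det G$, as in Lemma A. For $h<l\le n+1-h$, define
\[
B_l(\theta)=\{\alpha\in\cL_n(V(f_1,\ldots,f_c))\mid\alpha\equiv\theta\bmod t^l,\ \alpha_N=\theta_N\}.
\]
This set depends only on $\theta\bmod t^l$, because $\kappa<l$.

\vspace{0.2cm}\noindent\textsl{Step 1: the structure of $B_l(\theta)$.} Let $\beta$ be the polynomial arc of degree less than $l$ that is congruent to $\theta$ modulo $t^l$. Evaluate $G$ at $\beta$, and put $f=(f_1,\ldots,f_c)$. For $\eta\in\cO^c$ and $w\in\cO$, Lemma A and Taylor's formula give
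\begin{equation}\label{psi}
\Psi(\eta,w):=t^{-l}G^{-1}f\big(\beta+t^l(\eta,w,0)\big)=\Psi(0,0)+\eta+wv+tQ(\eta,w),
\end{equation}
where $v\in\cO^c$ and $Q$ is a polynomial map over $\cO$. The value of $\Psi$ corresponding to $\theta$ lies in $t^{n+1-l-h}\cO^c$, so $\Psi(0,0)\in\cO^c$.

Consequently, $(\eta,w)\mapsto(\Psi,w)$ is a bijection of $(\cO/t^{n+1-l})^{c+1}$, which depends regularly on $\beta$. It identifies $B_l(\theta)$ with the linear space given by $G\Psi\equiv0\bmod t^{n+1-l}$. This space has dimension $e+n+1-l$.

\vspace{0.2cm}\noindent\textsl{Step 2: the choice of $l$.} By Lemma A(a), every row of $J(\theta)$ is a combination of the first $c$ rows modulo $t^h$. Linearizing the equations, we obtain $B_{n+1-h}(\theta)\subset\cL_n(X)$. Let $l(\theta)$ be the smallest $l>h$ with $B_l(\theta)\subset\cL_n(X)$.

The jets with $l(\theta)=l$ form a constructible set. By Lemma A(b), its fibres under $\pi^n_{l-1}$ are the sets $B_l(\theta)$. So its class is divisible by $\LL^{e+n+1-l}$, and it remains to prove that $l\le e-n$. If $l=h+1$, this says that $e_1+\cdots+e_{N-3}\ge n+1$, which holds by Proposition 2(a) because $N-3>r$.

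\vspace{0.2cm}\noindent\textsl{Step 3: the case $l>h+1$.} We use (\ref{psi}) with $l-1$ in place of $l$. The equation $\Psi(\eta,w)=0$ has a unique solution $\eta(w)\in\C[w][[t]]^c$. For $w$ in $\overline\cO=\bigcup_k\C[[t^{1/k}]]$, put
\[
\gamma_w=\beta+t^{l-1}(\eta(w),w,0),\qquad F_i(w)=f_i(\gamma_w),\qquad p(w)=\min_i\ord F_i(w).
\]
The minor $\det G$ has order $e$ along every $\gamma_w$. Proposition 1 applies to $\gamma_w$ after a substitution $t\mapsto t^k$, so $p(w)\le e$. The set $B_{l-1}(\theta)$ contains both a jet on $X$ and a jet not on $X$. By Lemma A(c), the function $p$ therefore takes a value at least $n+1$ and a value smaller than $n+1$.

By Weierstrass preparation, each nonzero $F_i$ is the product of a power of $t$, a unit and a monic polynomial over $\cO$. Consider the finitely many roots of these polynomials. Replacing $w$ by a root nearest to it does not decrease any $\ord F_i(w)$. Hence $p$ attains a maximum $p_0\ge n+1$ at some $w_0$. Write $F_i(w_0+z)=\sum_ja_{ij}z^j$ and put
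\[
\rho=\max_{i,\ j\ge1}\frac{p_0-\ord a_{ij}}j.
\]
This maximum exists and is positive, because the $a_{ij}$ tend to zero and $p$ is not constant.

The series $t^{-p_0}F_i(w_0+t^\rho z)$ have integral coefficients, and their reductions $\bar F_i\in\C[z]$ are not all constant. The $\bar F_i$ have no common zero, since $p_0$ is maximal. By Bertini's theorem, a general combination $\sum c_i\bar F_i$ with $c_i\in\C$ has a simple zero. Hensel's lemma lifts it to a zero $w_1$ of $F=\sum c_iF_i$ with
\[
p(w_1)=p_0,\qquad\ord F'(w_1)=p_0-\rho.
\]

Now the $N-1$ elements $f_1,\ldots,f_c,\sum c_if_i$ of $I$ vanish on $\gamma_{w_1}$. Their Jacobian determinant with respect to $x_1,\ldots,x_{N-1}$ has the value $\det G(\gamma_{w_1})\,t^{1-l}F'(w_1)$. Proposition 1(b) yields
\[
e+1-l+p_0-\rho\ge2p_0.
\]
Thus $l\le e+1-p_0\le e-n$. $\quad\Box$

\head{Theorem 5} Let $X$ be a separated scheme of finite type over $\C$, and put $d=d(X)$. In each of the following cases, $\LL^{\lceil\lambda n\rceil}$ divides $[\cL_n(X)]$ in $K_0(\mathrm{Var}_\C)$ for every $n\ge0$.

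(a) $X$ has no isolated points, and $\lambda=1$.

(b) $1\le d\le4$, and $\lambda=(d+1)/2$.

(c) $d\ge5$, and $\lambda=3-1/(d-2)$.

(d) $d\ge5$, $X$ has depth at least two at every closed point, and $\lambda=3$.

(e) $d\ge5$, $X$ is a Cohen--Macaulay subscheme of a nonsingular variety of dimension $\delta$, and
\[
\lambda=\min\left\{\frac{d+1}2,\ 3+\frac{2(d-3)}{\delta-d+1}\right\}.
\]

\head{Proof} We may suppose that $n\ge1$. Partition $X$ into locally closed sets $W$, each lying in an affine open subset and in either the nonsingular or the singular locus. Above nonsingular points of local dimension $k$, the jets form a locally trivial fibration with fibre $\A^{kn}$, and $k\ge\lambda$. So we may suppose that $X\subset\A^N$ and that $W$ consists of singular points. We estimate the powers of $\LL$ in Proposition 3.

In case (a) we have $\epsilon\ge2$. Then $\epsilon g\ge n$, and $\mu\ge n$ by (\ref{emb}).

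In the other cases we have $\epsilon\ge d+1$ and $\lambda\le(d+1)/2$, which settles the sets with $\kappa=g$. Let $\kappa<g$. Then $\kappa<n/2$, and $\bar e_i\ge\kappa$ for $i\ge r$. Using Proposition 2(a) with $c=r+1$ in the last two lines, we find
\[
\begin{array}{ll}
\mu\ge n+(d-1)g\ge(d+1)n/2&\text{if }b\le r,\\[1mm]
\mu\ge2n-\kappa+(d-2)g\ge(d+1)n/2&\text{if }b=r+1,\\[1mm]
\mu\ge2n+(N-1-b)g&\text{if }b\ge r+2.
\end{array}
\]
This proves the theorem for $d\le3$. For $d\ge4$, only the sets with $b\ge r+2$ remain. Since $\bar e_{N-1}\ge\kappa$, we have
\begin{equation}\label{mu}
\mu\ge n+\bar e_1+\cdots+\bar e_{N-2}.
\end{equation}

In case (e), Proposition 2(b) gives $e_1+\cdots+e_{r+1}\ge2n$. At most $\delta-d+1$ of these terms are nonzero, by (\ref{emb}). Each of the $d-3$ numbers $\bar e_{r+2},\ldots,\bar e_{N-2}$ is therefore at least $2n/(\delta-d+1)$, and (e) follows from (\ref{mu}).

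In cases (b), (c) and (d) we may suppose that $b\ge N-2$, because otherwise $\mu\ge2n+2g\ge3n$. In case (d), Proposition 2(b) with $c=N-2$ and (\ref{mu}) give $\mu\ge3n$.

For (c), and for (b) with $d=4$, consider the set $\cS$ of jets with given $\kappa,e_1,\ldots,e_{N-2}$. By Proposition 2(a) and (\ref{mu}), its class is divisible by $\LL^{2n+(d-3)\kappa}$. By Proposition 4, it is also divisible by $\LL^{3n-\kappa}$. The larger of the two powers is at least their weighted mean
\[
\frac{\big(2n+(d-3)\kappa\big)+(d-3)(3n-\kappa)}{d-2}=\Big(3-\frac1{d-2}\Big)n.
\]
For $d=4$ this is $5n/2$, as required. $\quad\Box$

\section{The smallest poles of zeta functions}

Let $X$ be a proper closed subscheme of a nonsingular irreducible variety $Y$ of dimension $\delta$. Let $\mathcal X_n\subset\cL_n(Y)$ consist of the jets along which the ideal of $X$ has order exactly $n$. With the conventions of \cite{CS}, the motivic zeta function is $Z(t)=\sum_n[\mathcal X_n]t^n$.

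Take a principalization of the ideal, with divisor $\sum_{j\in T}N_jE_j$ and relative canonical divisor $\sum_{j\in T}(\nu_j-1)E_j$. For $K\subset T$, let $E_K^\circ$ be the set of points lying on exactly the $E_j$ with $j\in K$. The motivic and topological zeta functions are given by
\[
Z(t)=\sum_{K\subset T}[E_K^\circ]\prod_{j\in K}\frac{(\LL-1)\LL^{\delta N_j-\nu_j}t^{N_j}}{1-\LL^{\delta N_j-\nu_j}t^{N_j}},
\]
\[
\Ztop(s)=\sum_{K\subset T}\chi(E_K^\circ)\prod_{j\in K}\frac1{\nu_j+sN_j},
\]
and one can choose the principalization so that $\delta N_j\ge\nu_j$ for all $j$; see \cite[Section 4]{CS}.

As in \cite{SVV} and \cite{CS}, we take the coefficients of $Z(t)$ in the following ring $R$. Start with the image of $K_0(\mathrm{Var}_\C)$ in its localization at $\LL$. Then divide out the elements $\alpha$ such that, for every $i$, there is a nonzero integer $k$ with $k\alpha\in(\LL^i)$. The Hodge--Deligne polynomial is defined on $R$. Evaluating it at $u=v=\sqrt q$, with $q>1$ real, sends $\LL$ to $q$ and turns $Z(t)$ into a rational function $Z_q(t)$. The formulas above show that
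\begin{equation}\label{lim}
\Ztop(s)=\lim_{q\to1}Z_q(q^{-\delta-s})\qquad(s>0).
\end{equation}

Write $Z(t)=D(t)/\prod_{j\in S}(1-\LL^{\delta N_j-\nu_j}t^{N_j})$, where $S\subset T$ and no factor of the denominator divides $D(t)\in R[t]$. We use the following case of \cite[Corollary to Proposition 4.6]{SVV}, which is also quoted as \cite[Lemma D]{CS}.

\head{Lemma C} If $\LL^{\lceil\lambda n\rceil}$ divides $[\mathcal X_n]$ for every $n$, then $\nu_j/N_j\le\delta-\lambda$ for all $j\in S$.

\head{Theorem 6} Let $\lambda\le\delta$ be an exponent of $X$, for instance one given by Theorem 5. Then $Z(t)$ lies in the ring generated by $R[t]$ and the series $(1-\LL^{\delta N-\nu}t^N)^{-1}$ with $\nu,N\in\mathbb Z_{>0}$ and $\nu/N\le\delta-\lambda$. Every pole of $\Ztop(s)$ is at least $-\delta+\lambda$.

\head{Proof} For $n\ge1$ we have $[\mathcal X_n]=\LL^\delta[\cL_{n-1}(X)]-[\cL_n(X)]$, so Lemma C gives the first assertion. Put $q=e^\tau$ in (\ref{lim}). The numerator $D$ becomes a power series in $\tau$ whose coefficients are polynomials in $s$. The denominator becomes $\tau^{|S|}(1+O(\tau))\prod_{j\in S}(\nu_j+sN_j)$. Hence $\Ztop(s)\prod_{j\in S}(\nu_j+sN_j)$ is a polynomial. $\quad\Box$

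\vspace{0.4cm}

We now construct schemes with small poles. Fix integers $a\ge d\ge5$ and $c\ge0$, and put
\[
m=a+d-2,\qquad\delta=2m+c+1.
\]
On $\A^\delta$ we use coordinates $x,u_1,\ldots,u_{m+c},z_1,\ldots,z_m$. Write $[m]=\{1,\ldots,m\}$, $u^A=\prod_{i\in A}u_i$ and $z^B=\prod_{j\in B}z_j$. Let $X_{d,a,c}$ be defined by the ideal $I$ generated by
\[
\begin{array}{ll}
u_i(u_i-x)\quad(1\le i\le m+c),&u_jz_j\quad(j\in[m]),\\[1mm]
u^A\quad(A\subset[m],\ |A|=a),\qquad&z^B\quad(B\subset[m],\ |B|=d).
\end{array}
\]

\head{Proposition 7} The scheme $X_{d,a,c}$ is reduced and Cohen--Macaulay of pure dimension $d$.

\head{Proof} Let $U$ run through the subsets of $\{1,\ldots,m+c\}$ with $|U\cap[m]|<a$. Then $[m]\setminus U$ has at least $d-1$ elements. The coordinate ring is spanned by the monomials $u^Ux^kz^\beta$ for which the support of $\beta$ avoids $U$ and has at most $d-1$ elements.

For $V\subset[m]\setminus U$ with $|V|=d-1$, the scheme contains the $d$-dimensional linear space
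\[
L_{U,V}:\quad u_i=x\ (i\in U),\quad u_i=0\ (i\notin U),\quad z_j=0\ (j\notin V).
\]
Consider a nontrivial combination $\sum_Uu^UP_U(x,z)$ of our monomials, and choose a minimal $U$ with $P_U\ne0$. On $L_{U,V}$ the combination restricts to $x^{|U|}P_U$, which is nonzero for a suitable $V$. So the monomials form a basis, and the scheme is the reduced union of the $L_{U,V}$.

The basis also shows that the coordinate ring is, as a $\C[x,z]$-module, the direct sum over $U$ of the modules
\[
\C[x]\otimes\C[z_j:j\in[m]\setminus U]/(z^B:B\subset[m]\setminus U,\ |B|=d).
\]
The second factor is the Stanley--Reisner ring of a skeleton of a simplex. This complex is shellable, so the ring is Cohen--Macaulay of dimension $d-1$ \cite[Section 5.1]{BH}. Hence all summands are Cohen--Macaulay of dimension $d$. $\quad\Box$

\vspace{0.4cm}

\noindent\textsl{Remark.} According to \cite[Proposition 6(a)]{CS}, $b(\theta)$ never exceeds the codimension of $X$. But $x=u_1=\cdots=u_{m+c}=t$, $z=0$ defines an $(a-1)$-jet on $X_{d,a,c}$ with $e_1=\cdots=e_{\delta-1}=1$, so that $b=\delta-1>\delta-d$. The argument in \cite{CS} finds a component of larger codimension in a scheme containing $X$, and regards this as a contradiction. Such components can exist. Here, the line $x=u_1=\cdots=u_{m+c}$, $z=0$ is a component of the scheme defined by the $\delta-1$ quadrics.

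\head{Proposition 8} Put
\[
\lambda=1+\frac{\delta-2}a=3+\frac{2d-5+c}a,
\]
and suppose that $\lambda<d-1$. Then $s_0=-\delta+\lambda$ is the smallest pole of the topological zeta function of $X_{d,a,c}$.

\head{Proof} We express the zeta function by integrals over cones, in the manner of the Newton polyhedron computations of \cite{DL1}. Discard the set of measure zero consisting of the arcs on which one of $x$, $u_i$, $u_i-x$, $z_j$ vanishes. To any other arc, attach the vector $v=(w,\alpha,\zeta)\in\mathbb N^\delta$ given by
\[
w=\ord x,\qquad\alpha_i=\max\{\ord u_i,\ord(u_i-x)\},\qquad\zeta_j=\ord z_j.
\]
Each index $i$ has one of four types:
\[
\begin{array}{ll}
\text{(I)}\ \ \alpha_i<w,&\text{(III)}\ \ \alpha_i=\ord u_i>w,\\
\text{(II)}\ \ \alpha_i=w,\qquad&\text{(IV)}\ \ \alpha_i=\ord(u_i-x)>w.
\end{array}
\]
The order $\omega_i$ of $u_i$ is $w$ in type (IV), and $\alpha_i$ otherwise. The order $\phi(v)$ of $I$ is the minimum of the numbers
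\begin{equation}\label{forms}
\alpha_i+\min\{\alpha_i,w\},\qquad\omega_j+\zeta_j,\qquad\sum_{i\in A}\omega_i,\qquad\sum_{j\in B}\zeta_j.
\end{equation}

A choice of types defines a cone in $\mathbb R_{\ge0}^\delta$, on whose closure $C$ the expressions (\ref{forms}) are linear. Its dimension is $\delta-o$, where $o$ is the number of indices of type (II). Give the arc space of $\A^\delta$ measure one, and write $|v|$ for the sum of the coordinates of $v$. The arcs with given types and given $v$ then have measure $(\LL-1)^{\delta-o}(\LL-2)^o\LL^{-\delta-|v|}$. So (\ref{lim}) is a limit of Riemann sums, and
\begin{equation}\label{int}
\Ztop(s)=\sum_{\text{types}}(-1)^o\int_Ce^{-|v|-s\phi(v)}\,dv,
\end{equation}
with $dv$ normalized by the lattice.

Subdivide $C$ into the domains of linearity of $\phi$, and triangulate these without adding rays. We see that every pole of the integral over $C$ has the form $-|v|$, where $v$ is a vertex of the polyhedron $\{v\in C\mid\phi(v)\ge1\}$. Let $v$ be such a vertex, and put
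\[
\Lambda(v)=\delta-|v|=(1-w)+\sum_i(1-\alpha_i)+\sum_j(1-\zeta_j).
\]
All coordinates of $v$ are at most $1$. Otherwise we could move all coordinates larger than $1$ by the same small amount, in either direction, without leaving the polyhedron. So all terms of $\Lambda(v)$ are nonnegative.

Suppose that $\Lambda(v)\le\lambda$, and hence $\Lambda(v)<d-1$. Then $\sum_{j\in B}\zeta_j>1$ for every $B$, since equality would give $\Lambda(v)\ge d-1$. As $v$ is a vertex, it follows that $\zeta_j=1-\omega_j$ for all $j$. We always have $\alpha_i\ge1/2$. If $w\ge1/2$, then $\Lambda(v)\ge\sum_j\omega_j\ge m/2\ge d-1$, which is excluded.

So $w<1/2$, and all types are (III) or (IV). Let $k$ be the number of indices in $[m]$ of type (III). For each of them, $(1-\alpha_i)+(1-\zeta_i)=1$. For all other $i$, the vertex condition forces $\alpha_i=1-w$. Therefore
\[
\Lambda(v)=1+k+(2m-2k+c-1)w=1+(\delta-2)w+k(1-2w).
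\]
The first expression is at least $k$, so $k\le d-2$. Thus at least $a$ indices in $[m]$ have type (IV), and $w\ge1/a$. The second expression now forces $k=0$ and $w=1/a$.

We have shown that no pole is smaller than $s_0$, and that the only vertex contributing to $s_0$ is
\[
v_0=(1/a,\ 1-1/a,\ldots,1-1/a).
\]
It contributes for the $2^c$ choices of types in which the indices of $[m]$ have type (IV) and the others have type (III) or (IV). For each of these, $o=0$ and $v_0$ is an interior point of $C$.

It remains to compute the residue. Put $\ell_0=aw$, and let $\ell_1,\ldots,\ell_{\delta-1}$ be the forms $w+\alpha_i$ and $w+\zeta_j$. In these coordinates, $v_0=(1,\ldots,1)$ and $\phi=\min_i\ell_i$ near $v_0$. Moreover, $dv=a^{-1}d\ell$ and $|v|=\sum_i\gamma_i\ell_i$, where $\gamma_0=-(\delta-2)/a$ and $\gamma_i=1$ for $i\ge1$.

From the domain where $\phi=\ell_j$, cut off the simplicial cone spanned by $v_0$ and the points $v_0+\varepsilon\mathbf e_i$, $i\ne j$. Here the $\mathbf e_i$ are the unit vectors for the coordinates $\ell_i$, and $\varepsilon>0$ is small. The rest of the domain contributes no pole at $s_0$, because all $\gamma_i$ are nonzero. The small cone contributes
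\[
\frac1{a(s-s_0)}\prod_{i\ne j}\frac{\varepsilon}{s-s_0+\varepsilon\gamma_i}.
\]
Summing over $j$ and over the types, we find that the residue of $\Ztop$ at $s_0$ is
\[
2^c\left(\frac1a-\frac{\delta-1}{\delta-2}\right)\ne0.\qquad\Box
\]

\head{Theorem 9} (a) Let $d\ge5$. Let $\mathcal P_d$ be the set of numbers $\delta+s_0$, where $s_0$ is a pole of the topological zeta function of a reduced Cohen--Macaulay closed subscheme of pure dimension $d$ in a nonsingular variety of arbitrary dimension $\delta$. Then
\[
\mathcal P_d\cap(-\infty,d-1)=
\begin{cases}
\mathbb Q\cap[3,4)&\text{if }d=5,\\
\mathbb Q\cap(3,d-1)&\text{if }d\ge6.
\end{cases}
\]

(b) In every dimension, the values of $\lambda$ in Theorem 5(a), (b) and (d) are optimal, both for the divisibility and for the bound on the poles.

(c) For every $d\ge6$ there is a reduced scheme of pure dimension $d$ for which Theorems 8, 9(b) and 10(b) of \cite{CS} fail.

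\head{Proof} Consider first the cone $x_1^2+\cdots+x_\delta^2=0$, with $\delta=d+1$, which is a case of the example in \cite{CS}. One blowing-up shows that its topological zeta function has denominator $(1+s)(\delta+2s)$, and numerator $\delta$ or $\delta+s$ according as $\delta$ is even or odd. So $-\delta+(d+1)/2$ is a pole.

(a) One inclusion follows from Theorems 5(e) and 6. Conversely, let $\lambda\in(3,d-1)$ be rational. Choose $a\ge d$ such that $c=(\lambda-3)a-(2d-5)$ is a nonnegative integer. Then $\lambda\in\mathcal P_d$ by Propositions 7 and 8. The cone gives $3\in\mathcal P_5$.

(b) By Theorem 6, it is enough to consider the poles of $\Ztop$. The cone settles Theorem 5(b), and part (a) settles Theorem 5(d). For Theorem 5(a), take the ideal $(x^a,xz_1,\ldots,xz_k)$ on $\A^{k+1}$, with $a\ge2$ and $k\ge1$. Its zero set is a linear space of dimension $k$. Integrating as in (\ref{int}), now over the positive orthant, gives
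\[
\Ztop(s)=\frac{s+1+k(a-1)}{(s+1)\big(as+1+k(a-1)\big)}.
\]
This has a pole with $\delta+s_0=1+(k-1)/a$, which tends to $1$ as $a$ grows.

(c) By (a), there is such a scheme whose topological zeta function has a pole smaller than $-\delta+(d+1)/2$. This contradicts Theorem 10(b) of \cite{CS}. By the proof of Theorem 6, it also contradicts the other two statements. $\quad\Box$

\vspace{0.4cm}

\noindent\textsl{Example.} The scheme $X_{8,8,0}$ is a reduced Cohen--Macaulay union of $8$-dimensional linear subspaces of $\A^{29}$. The bound stated in \cite{CS} is $-29+9/2=-24.5$, whereas its smallest pole is $-29+35/8=-24.625$.

\end{document}
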